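\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propos}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\hit}{\operatorname{hit}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Three Borel Conjectures with large continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Borel Conjecture and the dual Borel Conjecture can hold together while the continuum is arbitrarily large. The Borel Conjecture for the Marczewski ideal holds in the same model.
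\end{abstract}

\section{Introduction}

\subsection{Definitions and historical background}

We work in the group $(2^\omega,+)$. Given an ideal $\mathcal I$, a set $X$ is \emph{$\mathcal I$-shiftable} if $X+Y\ne2^\omega$ for all $Y\in\mathcal I$. For the meager ideal these are the strong measure zero sets~\cite{GMS}. For the null ideal they are called \emph{strongly meager}. The \emph{Marczewski ideal} $s_0$ consists of the sets $Y$ such that every perfect set has a perfect subset disjoint from $Y$. For these three ideals, the statement that all shiftable sets are countable is called the \emph{Borel Conjecture} (BC), the \emph{dual Borel Conjecture} (dBC), and the \emph{Marczewski Borel Conjecture} (MBC), respectively.

Each of them is known to be consistent with large continuum. Laver~\cite{Laver} proved the consistency of BC, and Judah, Shelah and Woodin~\cite{JSW} obtained BC with $\cc>\aleph_2$ by adding random reals. After adding many Cohen reals, dBC holds by Carlson~\cite{Carlson}, and MBC holds by Brendle and Wohofsky~\cite{BW}.

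Combining BC and dBC is much harder. Goldstern, Kellner, Shelah and Wohofsky~\cite{GKSW} achieved this in a model of $\cc=\aleph_2$. The usual ways of enlarging the continuum are not available here. Adding $\aleph_2$ or more random reals makes all sets of size $\aleph_1$ strongly meager, and adding as many Cohen reals makes them strong measure zero. Long countable support iterations collapse the continuum. As far as we know, it has been open whether BC${}+{}$dBC is consistent with $\cc>\aleph_2$. See~\cite{Brendle} for problems about large continuum in general, and~\cite{Cieslak} for a recent account of the known combinations of Borel Conjectures.

\subsection{The main theorems}

\begin{thm}\label{thm:main}
Assume CH, and let $\mu=\mu^{\aleph_0}\ge\aleph_2$. There is a proper $\aleph_2$-cc forcing $\PP$ which forces
\[
\mathrm{BC}+\mathrm{dBC}+\mathrm{MBC}+\cc=\mu .
\]
\end{thm}

We obtain BC and dBC from a more precise statement.

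\begin{thm}\label{thm:precise}
The following hold in the $\PP$-extension of $V$.
\begin{enumerate}[(a)]
\item $2^\omega\cap V$ is not strong measure zero.
\item For every uncountable $X\sub2^\omega$ there are a continuous $\Psi:2^\omega\to2^\omega$ and a null set $N$ such that for all $w\in2^\omega\cap V$ and all $z\in2^\omega$, some $t\in X$ satisfies $\Psi(t)=^*w$ and $t+z\in N$.
\end{enumerate}
\end{thm}

Indeed, (b) gives $X+N=2^\omega$, so $X$ is not strongly meager. It also shows that countably many translates of $\Psi[X]$ cover $2^\omega\cap V$. Since $\Psi$ is uniformly continuous, (a) implies that $X$ is not strong measure zero.

The forcing adds $\mu$ reals, called the \emph{noise}, together with $\omega_2$ Laver-like sequences of finite objects from which $\Psi$ and $N$ are read off. Since $X$ may be defined from the noise, the restrictions placed on these sequences have to depend on the noise. If they could code it, however, the chain condition would fail. The central point is a limited kind of dependence (Definition~\ref{def:label}) which allows both Theorem~\ref{thm:precise} and the $\aleph_2$-cc.

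Several ingredients come from earlier work. Extensions change only finitely many old stems, as in Magidor's iteration~\cite{Magidor} and in the pseudo-product of Fuchino, Shelah and Soukup~\cite{FSS}, whose argument we adapt to prove properness. The noise is modelled on extender-based Prikry forcing (see~\cite{Gitik}). A $\sigma$-closed forcing that chooses the iterands generically is used in~\cite{GKSW}, and finite probability spaces are used against strongly meager sets in~\cite{BS,GKSW}. Section~\ref{sec:ramsey} builds on the methods of Galvin and Prikry~\cite{GP} and of Galvin and Glazer (see~\cite{HS}). The chain condition proof follows the outline of Baumgartner's argument for iterations of $\aleph_1$-linked forcings~\cite{Baumgartner}.

Sections~\ref{sec:frames} and~\ref{sec:ramsey} contain the combinatorics. We define $\PP$ in Section~\ref{sec:forcing}, prove Theorem~\ref{thm:precise} in Section~\ref{sec:BC}, and prove MBC in Section~\ref{sec:MBC}. Our model satisfies $\mathfrak b=\mathfrak d=\aleph_2$.

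\begin{ques}
Is BC${}+{}$dBC consistent with $\mathfrak d>\aleph_2$? Is it consistent with the failure of MBC?
\end{ques}

\subsection{Preliminary facts}

We use the Ellis--Numakura lemma: a nonempty compact Hausdorff semigroup in which all maps $P\mapsto PQ$ are continuous has an idempotent~\cite{HS}. We also use the $\Delta$-system lemma under CH. In particular, among $\aleph_2$ countable partial functions into a set of size $\aleph_1$, there are $\aleph_2$ pairwise compatible ones.

Two facts from~\cite[Sections 1 and 2]{BW} are needed for MBC. Every set of size less than $\cc$ is in $s_0$. Every perfect set has a perfect subset $Q$ with $|Q\cap(Q+t)|\le2$ for all $t\ne0$.

From now on assume CH, fix $\mu$ as in Theorem~\ref{thm:main}, and fix a selective ultrafilter $\U$ on $\omega$.

\section{Frames}\label{sec:frames}

A condition of $\PP$ will consist of a frame, a stem, and a Borel set which is large in the sense of the frame. In this section we define these objects and prove a fusion lemma for them.

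\subsection{Points and stems}

Let $\Lambda_k$ be the set of tuples $\varphi=(f,M_0,\dots,M_{k-1})$, where $f:2^k\to2^k$ is arbitrary and each $M_l:2^k\to2^l$ is linear over $\mathbb F_2$. Let $\lambda_k$ be the uniform probability measure on $\Lambda_k$. A \emph{letter} is a triple $(i,k,\varphi)$ with $i<k$ and $\varphi\in\Lambda_k$. Its \emph{time} is $k$. For a set $B$ of letters put $B_{i,k}=\{\varphi:(i,k,\varphi)\in B\}$.

A \emph{support} is a pair $(a,b)$ of countable sets $a\sub\omega_2$ and $b\sub\mu$ with $0\in a$. A \emph{point} on $(a,b)$ is a tuple $x=(s^x,(x_\alpha)_{\alpha\in a})$ such that
\begin{itemize}
\item $s^x\sub b\times\omega$ (the \emph{noise} of $x$);
\item $x_0$ is a strictly increasing $\omega$-sequence of positive integers, which we also call letters, each being its own time;
\item for $\alpha>0$, $x_\alpha$ is an $\omega$-sequence of letters with strictly increasing times.
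\end{itemize}
The points form a standard Borel space $\Omega(a,b)$. We write $x\rest\alpha$ for the restriction to $(a\cap\alpha,b)$. Sets and functions on a smaller support are regarded as sets and functions on any larger one. A function is \emph{narrow} if it is Borel and does not depend on the noise.

A \emph{stem} $\sigma=(s^\sigma,(\sigma_\alpha)_{\alpha\in a})$ is defined like a point, except that the sequences $\sigma_\alpha$ are finite. Write $\sigma=^*\tau$ if $s^\sigma\triangle s^\tau$ and $\{\alpha:\sigma_\alpha\ne\tau_\alpha\}$ are finite. The $=^*$-classes are countable. For finite $e\sub b\times\omega$, we obtain $x+e$ and $\sigma+e$ by replacing the noise $s$ with $s\triangle e$.

Let $\hgt(a)=\sup\{\alpha+1:\alpha\in a\}$. The \emph{heights of $a$} are the ordinals $\hgt(a\cap\alpha)$ for $\alpha>0$. A \emph{ladder} for a height $\beta$ is a sequence $(\beta_n)_{n\in\omega}$ in $a\cap\beta$. If $\beta$ is a successor, it is constantly $\beta-1$. Otherwise it is strictly increasing and cofinal, with $\beta_0>0$. Given a ladder, define a narrow function $d_\beta$ as follows:
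\begin{quote}
$d_\beta(x)(n)$ is the least time of a letter of $x_{\beta_n}$ which is at least the time of $x_{\beta_0}(n)$ and exceeds $d_\beta(x)(m)$ for all $m<n$.
\end{quote}
We identify $d_\beta(x)$ with its range. For successor $\beta$ it is the set of times of $x_{\beta-1}$.

\subsection{The filters of a frame}

\begin{defi}\label{def:label}
A \emph{label function} is a Borel map $K$ from points to sets of letters for which there are constants $\varepsilon_i>0$ such that, for all $i<k$,
\begin{enumerate}[(a)]
\item $\lambda_k(K_{i,k}(y))\ge\varepsilon_i$ for every point $y$, and
\item $K_{i,k}(y)$ does not depend on $s^y\cap(b\times i)$.
\end{enumerate}
\end{defi}

\begin{defi}
A \emph{frame} $r$ consists of a support $(a,b)$ and
\begin{enumerate}[(a)]
\item a $=^*$-class $\Sigma$ of stems on $(a,b)$;
\item a \emph{pattern}, i.e., finite sets $P_m\sub b$ ($m\in\omega$) such that each $\gamma\in b$ lies in almost all $P_m$;
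\item for each height $\beta$ of $a$, a ladder and a narrow $F_\beta:\Omega(a\cap\beta,b)\to[\omega]^\omega$ with $F_\beta(y)\sub d_\beta(y)$;
\item for each $\alpha\in a\setminus\{0\}$, a label function $K^\alpha$ on $\Omega(a\cap\alpha,b)$.
\end{enumerate}
The restriction $r\rest\alpha$ to $(a\cap\alpha,b)$ is defined in the obvious way.
\end{defi}

Fix a frame. For $\alpha\in a\setminus\{0\}$ put $F^\alpha=F_{\hgt(a\cap\alpha)}$, and define proper filters $\V_\alpha(y)$ on the set of letters by
\begin{equation}\label{eq:V}
B\in\V_\alpha(y)\iff\forall^\infty i\in F^\alpha(y)\ \forall^\infty k\in F^\alpha(y)\ \ K^\alpha_{i,k}(y)\sub B_{i,k}.
\end{equation}
Note that $\V_\alpha(y+e)=\V_\alpha(y)$.

For coordinate $0$ we use an ultrafilter $\LL$ on $[b\times\omega]^{<\omega}\times\omega$. Writing $P_m=\{\gamma_1<\dots<\gamma_l\}$, put $B\in\LL$ if
\[
\forall^\U m\ \forall^\U j_1\dots\forall^\U j_l\ \forall^\U k\quad
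(\{(\gamma_1,j_1),\dots,(\gamma_l,j_l)\},k)\in B .
\]

A \emph{system} $A$ consists of sets $A_{0,u}\in\LL$ and, for $\alpha\in a\setminus\{0\}$, Borel functions $A_{\alpha,u}$ with $A_{\alpha,u}(y)\in\V_\alpha(y)$ for all $y$. Here $u$ ranges over the finite sequences of letters. For $\sigma\in\Sigma$, let $[\sigma,A]$ be the set of points $x$ with the following properties.
\begin{itemize}
\item Each $x_\alpha$ extends $\sigma_\alpha$. Its remaining letters are called \emph{new}.
\item Let $k_0<k_1<\dots$ be the new letters of $x_0$, let $k_{-1}=0$, and let $e_n=(s^x\triangle s^\sigma)\cap(b\times[k_{n-1},k_n))$ be the $n$-th \emph{block}. Then $(e_n,k_n)\in A_{0,u}$, where $u$ is the part of $x_0$ before $k_n$.
\item For $\alpha>0$, each new letter $x_\alpha(n)$ lies in $A_{\alpha,x_\alpha\rest n}(x\rest\alpha)$.
\end{itemize}
Such points can be built by recursion on $\alpha$. So $[\sigma,A]\ne\emptyset$, and every point of $[\sigma\rest\alpha,A\rest\alpha]$ extends to a point of $[\sigma,A]$.

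Let $\F_\sigma=\F^r_\sigma$ be the filter of Borel sets containing some $[\sigma,A]$. We write ``$\sigma$-almost all'' for ``all in a member of $\F_\sigma$''. By the invariance of $\V_\alpha$,
\begin{equation}\label{eq:translate}
C\in\F_\sigma\iff C+e\in\F_{\sigma+e}.
\end{equation}
A Borel set is \emph{full} if it contains $\bigcup_{\tau\in\Sigma}[\tau,A]$ for some system $A$.

\begin{lem}\label{lem:full}
Countable intersections of full sets are full.
\end{lem}

\begin{proof}
Given systems $A^n$ and an injection $j:a\to\omega$, let $A_{\alpha,u}$ be the intersection of the $A^n_{\alpha,u}$ for $n\le j(\alpha)+|u|$. A point of $[\tau,A]$ violates $A^n$ at only finitely many letters. So it lies in $[\tau',A^n]$ for some $\tau'=^*\tau$.
\end{proof}

A \emph{demand} at $\alpha>0$ is a Borel function $B$ with $B(y)\in\V_\alpha(y)$ on a full set. A demand at $0$ is a member of $\LL$. Given a demand for each $(\alpha,u)$, there is a system $A$ such that, for every $\tau\in\Sigma$, all new letters of all points of $[\tau,A]$ meet their demands. To see this, replace $B(y)$ by the set of all letters outside the relevant full set, and apply Lemma~\ref{lem:full}. We will specify systems in this way.

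\subsection{The renewal lemma}

Fix a \emph{reference stem} $\bar\sigma\in\Sigma$. Write $a$ and $b$ as increasing unions of finite sets $a_k$ and $b_k$, such that all times in $\bar\sigma_\alpha$ are at most $k$ when $\alpha\in a_k$. For a point $x$, define the stem $x|k$ as follows. At $\alpha\in a_k$ it consists of the letters of $x_\alpha$ of time at most $k$, its noise agrees with $s^x$ on $b_k\times k$, and everywhere else it agrees with $\bar\sigma$. The sets $\Sigma_k=\{x|k:x\in\Omega(a,b)\}$ are finite and increase to $\Sigma$.

We always demand that a new letter of time $k$ at $\alpha$ satisfies $\alpha\in a_k$, and that a member $(\gamma,j)$ of a block satisfies $\gamma\in b_j$.

Let $\Pi_i=\{s^\tau\cap(b\times i):\tau\in\Sigma_i\}$. For $\pi\in\Pi_i$, obtain $y^\pi$ from $y$ by replacing $s^y\cap(b\times i)$ with $\pi$. The finite family $(y^\pi)_{\pi\in\Pi_i}$ does not depend on $s^y\cap(b\times i)$; this is how we will secure Definition~\ref{def:label}(b). On a full set,
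\begin{equation}\label{eq:versions}
\text{each $y^\pi$ has the form $y+e$,\quad and\quad $\forall^\infty i\ \exists\pi\in\Pi_i\ \ y=y^\pi$.}
\end{equation}

Let $\beta=\hgt(a)$, $d=d_\beta$, and $n(\sigma)=|\sigma_{\beta_0}|$.

\begin{lem}[Renewal lemma]\label{lem:renewal}
Let $C_{\tau,k}\in\F_\tau$ for all $k$ and all $\tau\in\Sigma_k$, and let $\sigma\in\Sigma$.
\begin{enumerate}[(a)]
\item For $\sigma$-almost all $x$, we have $x\in C_{x|k,k}$ for all $k=d(x)(n)$ with $n\ge n(\sigma)$.
\item On a full set, $x\in C_{x|k,k}$ for almost all $k\in d(x)$.
\end{enumerate}
In particular, a set which lies in every $\F_\tau$ is full.
\end{lem}

\begin{proof}
Choose systems $A^k$ with $[\tau,A^k]\sub C_{\tau,k}$ for all $\tau\in\Sigma_k$. Call $k$ \emph{good} for $x$ if $x\in[x|k,A^k]$. We show by induction on $\beta$, for arbitrary systems $A^k$, that the $k$ in (a) and (b) can be made good. Demand that every new time $k$ satisfies $\sigma\in\Sigma_k$.

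If $a=\{0\}$, impose after $u$ the sets $A^k_{0,u}$ for all $k$ occurring in $u$. Let $A$ be the resulting system, $x\in[\tau,A]$, and $k$ a new time with $\tau\in\Sigma_k$. The blocks of $x$ over $x|k$ are its blocks over $\tau$ after time $k$, so $k$ is good.

Otherwise make the following demands on new letters, for all $n$.
\begin{enumerate}[(1)]
\item The time of $x_{\beta_0}(n)$ exceeds all times in $\sigma_{\beta_n}$.
\item The time of a letter at $\beta_n$ is good for $x\rest\beta_n$.
\item A letter at $\beta_n$ obeys $A^k$ whenever $k$ is the time of an earlier letter at $\beta_n$.
\item A letter at $\alpha>\beta_n$ has time greater than $k=d(x)(n)$ and obeys $A^k$.
\end{enumerate}
Clause (2) is a demand by the induction hypothesis (b), because $F_{\beta'}(y)\sub d_{\beta'}(y)$ for all heights $\beta'$. In (4), $d(x)(n)$ is determined by $x\rest\alpha$, and only finitely many $n$ concern a given $\alpha$.

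Let $A$ be the resulting system and $x\in[\tau,A]$. Suppose that $k=d(x)(n)$ is the time of a new letter at $\beta_n$, and that $\tau_\alpha=\sigma_\alpha$ for $\alpha>\beta_n$. Then $k$ is good: use (2) below $\beta_n$, (3) at $\beta_n$, and (4) above $\beta_n$, where $x|k$ agrees with $\sigma$. By (1), the supposition holds for almost all $n$, and for all $n\ge n(\sigma)$ if $\tau=\sigma$.
\end{proof}

Put $\sigma^+(x)=x|d(x)(n(\sigma))$, $\sigma^0(x)=\sigma$, and $\sigma^{m+1}(x)=(\sigma^m(x))^+(x)$. For $\sigma$-almost all $x$ the numbers $n(\sigma^m(x))$ increase strictly, since $d(x)(n)$ is at least the time of $x_{\beta_0}(n)$. Hence, if $C_\tau\in\F_\tau$ for all $\tau$, then
\begin{equation}\label{eq:iterate}
\text{$\sigma$-almost all $x$ satisfy $x\in C_{\sigma^m(x)}$ for all $m$.}
\end{equation}

\subsection{Extending frames}

\begin{defi}
For frames $r'$ and $r$, put $r'\le r$ if
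\begin{enumerate}[(a)]
\item $a\sub a'$, $b\sub b'$, and members of $\Sigma'$ restrict to members of $\Sigma$;
\item $P'_m\cap b=P_m$ for almost all $m$;
\item for each height $\beta$ of $a$, the ladders agree and $F'_\beta(y)\sub^*F_\beta(y)$ for all $y$;
\item for each $\alpha\in a\setminus\{0\}$, we have $K^\alpha(y)\in\V'_\alpha(y)$ on an $r'$-full set.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:order}
Suppose $r'\le r$. Then demands of $r$ are demands of $r'$, full sets remain full, and $\F^r_\sigma\sub\F^{r'}_{\sigma'}$ whenever $\sigma'\in\Sigma'$ restricts to $\sigma$. The relation $\le$ is transitive, and every decreasing $\omega$-sequence of frames has a lower bound on the union of its supports.
\end{lem}

\begin{proof}
We first show, by induction on $\beta$, that for heights $\beta'<\beta$ of any frame, $d_\beta(x)\sub^*F_{\beta'}(x)$ on a full set. If $\beta_n\ge\beta'$, then $F^{\beta_n}(y)\sub^*F_{\beta'}(y)$ on a full set, trivially or by induction. So we may demand that new times at these $\beta_n$ lie in $F_{\beta'}(x)$. Demand (1) of the previous proof makes almost all $d_\beta(x)(n)$ such times.

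It follows that $F'^\alpha(y)\sub^*F^\alpha(y)$, and hence $\V_\alpha(y)\sub\V'_\alpha(y)$, on an $r'$-full set. By (b), $\LL'$ projects to $\LL$. So every system of $r$ consists of demands of $r'$. This gives all assertions except the last.

Let $r_0\ge r_1\ge\dots$. Choose stems of the $r_n$, each a restriction of the next, and take the class of their union. Let $P_m$ be the $m$-th set of the pattern of $r_{n(m)}$, where $n(m)\to\infty$ sufficiently slowly. At a height which occurs in some $r_n$, keep the ladder and diagonalize the functions $F_\beta$ pointwise. At any other height, choose the ladder and $F_\beta$ arbitrarily.

Fix $\alpha>0$ in the union. Let $K^0,K^1,\dots$ be the label functions at $\alpha$, starting from the first frame containing $\alpha$, with constants $\varepsilon^n_i$. Put
\[
K_{i,k}(y)=K^0_{i,k}(y)\cap\dots\cap K^n_{i,k}(y)
\]
for the largest $n\le i$ such that this set has measure at least $\min_{m\le i}\varepsilon_i^m$. This is a label function. We check (d) by induction on $\alpha$. For each $n$, on a full set of the new frame, the displayed intersection equals $K^n_{i,k}(y)$ for almost all $i\in F^\alpha(y)$ and almost all $k\in F^\alpha(y)$. So $K^n(y)\in\V_\alpha(y)$.
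\end{proof}

If $q\le r\rest\alpha$ has support $(a',b')$ with $a'\sub\alpha$, we can \emph{graft} $r$ onto $q$. That is, we add the coordinates of $r$ from $\alpha$ on, with their stems and label functions, and the data of $r$ at heights above $\alpha$. The result extends both frames. We can also add any new element to a support: put a new $\gamma<\mu$ into every $P_m$, and give a new $\alpha<\omega_2$ the label function consisting of all letters.

\section{Deciding Borel sets}\label{sec:ramsey}

We now extend a frame until its filters become ultrafilters. The difficulty is that the functions $F^\alpha$ must stay narrow while deciding sets that depend on the noise.

\subsection{Complete chains}

A \emph{chain} is a decreasing $\omega_1$-sequence of frames with a common support. Its filters $\F_\sigma$ are the unions of those of its members, and a set is full if it is full for some member. Lemmas~\ref{lem:full} and~\ref{lem:renewal} hold for chains, since they involve only countably many sets.

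\begin{defi}
A chain is \emph{complete} if for every $\alpha\in a\setminus\{0\}$ and all Borel functions $Y,h,B$ on $\Omega(a\cap\alpha,b)$ of the appropriate types, some member satisfies the following on a full set.
\begin{enumerate}[(C1)]
\item $Y(y)\sub\omega$ does not split $F^\alpha(y)$.
\item For almost all $k\in F^\alpha(y)$, the next element of $F^\alpha(y)$ exceeds $h(y)(k)$.
\item The set of letters $B(y)$ or its complement lies in $\V_\alpha(y)$.
\end{enumerate}
\end{defi}

These properties pass to later members. Restrictions of a complete chain to initial segments are complete.

\begin{lem}\label{lem:ultra}
For a complete chain the following hold.
\begin{enumerate}[(a)]
\item Each $\F_\sigma$ is an ultrafilter on the Borel sets.
\item For each Borel $h:\Omega(a,b)\to\omega^\omega$ there is a narrow $h^*$ with $h(x)\le^*h^*(x)$ on a full set.
\end{enumerate}
\end{lem}

\begin{proof}
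We use induction on $\beta=\hgt(a)$. For $\sigma$-almost all $x$, the stem $\sigma^+(x)$ is a Borel function of
\begin{equation}\label{eq:onestep}
\begin{cases}
\text{the first pair }(e_0,k_0)&\text{if }\beta=1,\\
x\rest\alpha\text{ and the first new letter at }\alpha&\text{if }\beta=\alpha+1>1,\\
x\rest(\beta_{n(\sigma)}+1)&\text{if $\beta$ is a limit.}
\end{cases}
\end{equation}
The last case uses demand (4) of Lemma~\ref{lem:renewal}. By (C3) and the induction hypothesis, $\F_\sigma$ therefore decides $\{x:\sigma^+(x)\in H\}$ for every $H\sub\Sigma$.

Call $H\sub\Sigma$ \emph{inductive} if $\tau\in H$ whenever $\tau^+(x)\in H$ for $\tau$-almost all $x$. We claim:
\begin{quote}
$(*)$ Let $H$ be inductive, and let $E_0\sub E_1\sub\dots$ be Borel sets whose complements lie in $\F_\tau$ for all $\tau\notin H$. Then the complement of $\bigcup_jE_j$ lies in $\F_\sigma$ for all $\sigma\notin H$.
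\end{quote}
Indeed, apply~\eqref{eq:iterate} with $C_\tau=\{x:\tau^+(x)\notin H\}\setminus E_{n(\tau)}$ for $\tau\notin H$.

(a) The sets decided by all $\F_\tau$ form an algebra which generates the Borel sets. Let $E$ be the union of an increasing sequence from this algebra. The set $H=\{\tau:E\in\F_\tau\}$ is inductive by Lemma~\ref{lem:renewal}. By $(*)$, $E$ belongs to the algebra.

(b) Given a Borel $g:\Omega(a,b)\to\omega$, let $H$ be the set of $\tau$ for which there is a narrow $g_\tau$ with $g(x)\le g_\tau(x)$ for $\tau$-almost all $x$. If $\tau^+(x)\in H$ for $\tau$-almost all $x$, then by Lemma~\ref{lem:renewal} the narrow function
\[
\max\{g_\rho(x):\rho\in H\cap\Sigma_{d(x)(n(\tau))}\}
\]
witnesses $\tau\in H$. So $H$ is inductive, and $(*)$ for $E_j=\{x:g(x)\le j\}$ gives $H=\Sigma$.

Thus there are narrow $g_{\tau,k}$ which bound $\max_{n\le k}h(x)(n)$ for $\tau$-almost all $x$. By Lemma~\ref{lem:renewal}(b), we can take $h^*(x)(n)=\max_{\tau\in\Sigma_k}g_{\tau,k}(x)$, where $k=d(x)(n)$.
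\end{proof}

\subsection{Narrow homogeneous sets}

\begin{lem}\label{lem:ellis}
Fix a complete chain. Let $Y:\Omega(a,b)\to\mathcal P(\omega)$ be Borel, and let $F$ be narrow with $F(x)\in[d(x)]^\omega$. There is a narrow $F'$ with $F'(x)\in[F(x)]^\omega$ such that, on a full set, $Y(x)$ does not split $F'(x)$.
\end{lem}

\begin{proof}
It suffices to achieve this for $\sigma$-almost all $x$, for a given $\sigma$. We can then treat all $\sigma\in\Sigma$ in turn and diagonalize.

Fix $k_0$ with $\sigma\in\Sigma_{k_0}$ and $\beta_0\in a_{k_0}$. Let $I=\{(\tau,k):k\ge k_0,\ \tau\in\Sigma_k\}$, and write $\bar x(k)=(x|k,k)$. Note that $n(\tau)\le k$ for $(\tau,k)\in I$.

A \emph{rule} is a sequence $\theta=(\theta_k)_{k\ge k_0}$ of narrow functions with $\theta_k(x)\in F(x)$ and $\theta_k(x)>d(x)(k)$. The product of two rules, given by $(\theta\theta')_k(x)=\theta'_{\theta_k(x)}(x)$, is a rule. Define $T_\theta:2^I\to2^I$ by
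\[
(T_\theta v)(\tau,k)=\text{the value of $v(\bar x(\theta_k(x)))$ for $\tau$-almost all $x$.}
\]
By Lemma~\ref{lem:renewal}(a), for $\tau$-almost all $x$ and all $m\in d(x)$ above $d(x)(k)$,
\[
v(\bar x(\theta'_m(x)))=(T_{\theta'}v)(\bar x(m)).
\]
Taking $m=\theta_k(x)$ gives $T_\theta T_{\theta'}=T_{\theta\theta'}$.

Let $\mathcal E$ be the closure of the set of all $T_\theta$ in the compact space $(2^I)^{2^I}$. We claim that every $P\in\mathcal E$ agrees \emph{exactly} with some $T_\theta$ on any finitely many arguments $v_1,\dots,v_l$. For each $k$ the set $\Sigma_k$ is finite, so there is a rule $\theta^k$ such that $T_{\theta^k}v_j$ and $Pv_j$ agree on $\Sigma_k\times\{k\}$ for all $j$. The rule $\theta_k=\theta^k_k$ proves the claim.

It follows that $\mathcal E$ is closed under composition. The maps $P\mapsto PQ$ are continuous, so $\mathcal E$ contains an idempotent $P$. Define $v(\tau,k)=1$ if and only if $k\in Y(x)$ for $\tau$-almost all $x$. Put $v^*=Pv$, and choose a rule $\theta$ with
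\[
T_\theta v=T_\theta v^*=v^*.
\]
Let $k_{j+1}=\theta_{k_j}(x)$ and $F'(x)=\{k_j:j\ge1\}$. This function is narrow.

For $(\tau,k)\in I$, let $C_{\tau,k}\in\F_\tau$ be the set of $x$ such that
\[
k\in Y(x)\iff v(\tau,k)=1,\qquad
v(\bar x(\theta_k(x)))=v^*(\bar x(\theta_k(x)))=v^*(\tau,k).
\]
By Lemma~\ref{lem:renewal}(a), $\sigma$-almost all $x$ lie in $C_{\sigma,k_0}$ and in $C_{\bar x(k_j)}$ for all $j\ge1$. For such $x$, induction gives $v(\bar x(k_j))=v^*(\bar x(k_j))=v^*(\sigma,k_0)$ for $j\ge1$. So $F'(x)$ is contained in $Y(x)$ or disjoint from it.
\end{proof}

\begin{propos}\label{prop:chain}
Every frame is the first member of a complete chain.
\end{propos}

\begin{proof}
We use induction on the order type of $a$. By CH and Lemma~\ref{lem:order}, it suffices to meet one instance of (C1), (C2) or (C3) by extending a given frame $r$ on the same support.

For (C1), take a complete chain below $r\rest\alpha$, and apply Lemma~\ref{lem:ellis} to the function $F^\alpha$ of $r$. Take a member for which the resulting set is full. Replace its function at the top height by $F'$, which does not affect its filters, and graft $r$ onto it. For (C2), do the same with Lemma~\ref{lem:ultra}(b), thinning out $F^\alpha$ according to $h^*$.

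For (C3), partition $K^\alpha_{i,k}(y)$ according to membership in the sets $B_{i,k}(y^\pi)$, $\pi\in\Pi_i$. Let $K'_{i,k}(y)$ be the first cell of largest measure. There are at most $2^{|\Pi_i|}$ cells, so $K'$ is a label function. Replace $K^\alpha$ by $K'$. By~\eqref{eq:versions}, on a full set, for almost all $i$ and all $k>i$, the set $K'_{i,k}(y)$ is contained in $B_{i,k}(y)$ or disjoint from it. Now arrange (C1) for all the sets $Y_i(y)=\{k:K'_{i,k}(y)\sub B_{i,k}(y)\}$, and afterwards for $\{i:F^\alpha(y)\sub^*Y_i(y)\}$.
\end{proof}

\section{The forcing}\label{sec:forcing}

\begin{defi}
$\PP$ consists of the triples $(r,\sigma,C)$, where $r$ is a frame, $\sigma$ is in its class, and $C\in\F^r_\sigma$. Put $(r',\sigma',C')\le(r,\sigma,C)$ if $r'\le r$ and $C'\sub C$.

The auxiliary forcing $\RR$ consists of the pairs $(r,\sigma)$. Put $(r',\sigma')\le(r,\sigma)$ if $r'\le r$ and $\sigma'$ restricts exactly to $\sigma$.
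\end{defi}

By Lemma~\ref{lem:order} and its proof, $\RR$ is $\sigma$-closed. Moreover, two conditions of $\PP$ are compatible whenever their first two components are compatible in $\RR$.

\subsection{Properness and names for reals}

Let $G\sub\PP$ be generic, and let $(r,\sigma,C)$ be any condition. By Proposition~\ref{prop:chain} and Lemma~\ref{lem:ultra}, it has an extension whose Borel set is contained in or disjoint from any given Borel set. If $C\sub\bigcup_jE_j$ with $E_j$ Borel, it has an extension whose Borel set is contained in some $E_j$. Otherwise, in a complete chain on a large enough support, the complement of each $C\cap E_j$ would be full, and hence so would the complement of $C$.

Thus $G$ decides all statements ``$(\gamma,j)\in s^x$'' and ``$c$ occurs in $x_\alpha$'', and so determines a generic point $x_G$ on $(\omega_2,\mu)$. By induction on Borel codes in $V$,
\begin{equation}\label{eq:generic}
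x_G\in E\iff C\sub E\text{ for some }(r,\sigma,C)\in G.
\end{equation}
In particular, $(r,\sigma,C)$ forces $x_G$ into $C$ and into every $r$-full set.

\begin{lem}\label{lem:proper}
$\PP$ is proper. For each name $\dot z$ for a real, densely many conditions force $\dot z=g(x_G)$ for some Borel function $g\in V$ on their own support.
\end{lem}

\begin{proof}
Let $M$ be a countable elementary submodel of a large $H(\chi)$ containing $\PP$, $\dot z$ and a condition $(r_0,\sigma_0,C)$. Let $(r,\sigma)$ be a lower bound of an $M$-generic sequence in $\RR$ below $(r_0,\sigma_0)$, with support contained in $M$.

A \emph{finite change} $u$ replaces finitely many of the sequences $\sigma_\alpha$ by specified ones and flips finitely many bits of the noise. Write $u\sigma$ for the result. Let $D\in M$ be dense open in $\PP$, and let $(q,\rho,E)\in D$ extend $(r,\sigma,C)$. Then $\rho=u\sigma''$ for some $u\in M$ and some $\sigma''$ which restricts to $\sigma$.

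Consider the pairs $(r',\sigma')$ such that $(r',u\sigma',C')\in D$ for some $C'$. One of them is $(q,\sigma'')$, which lies below the generic sequence. By genericity there is such a pair in $M$ above $(r,\sigma)$, with a witness $C'\in M$. Since $(q,\rho)\le(r',u\sigma')$, the condition $(r',u\sigma',C')\in D\cap M$ is compatible with $(q,\rho,E)$. So $(r,\sigma,C)$ is $M$-generic.

Suppose $(r,\sigma,C)\in G$. By~\eqref{eq:generic}, a condition $(r',\tau,C')$ with $r\le r'$ lies in $G$ if and only if $x_G\in C'$. Hence $z(n)=j$ if and only if $x_G\in C'$ for some such condition in $M$ which forces $\dot z(n)=j$. This defines $g$.
\end{proof}

\subsection{The chain condition}

Both clauses of Definition~\ref{def:label} are essential here. The lower bounds make two label functions overlap at stems with one fixed noise. The invariance carries this over to the other stems.

\begin{lem}\label{lem:cc}
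$\PP$ is $\aleph_2$-cc.
\end{lem}

\begin{proof}
It suffices to prove this for $\RR$. Take $\aleph_2$ pairs with supports $(a_\xi,b_\xi)$. We may assume that the $a_\xi$ form a $\Delta$-system with root $a$, that $a<a_\xi\setminus a<a_\zeta\setminus a$ for $\xi<\zeta$, and that the sequences $\sigma_\alpha$, $\alpha\in a$, do not depend on $\xi$. If two restrictions to $a$ have a common extension, we can graft the two tails onto it. So assume $a_\xi=a$ for all $\xi$.

For a height $\beta$ of $a$, let $\RR_\beta$ consist of the pairs with a support of the form $(a\cap\beta,b)$ and with these fixed sequences $\sigma_\alpha$. It is $\sigma$-closed.

\smallskip\noindent\emph{Step 1: Hilbert spaces.}
Let $\alpha\in a\setminus\{0\}$ and $\beta=\hgt(a\cap\alpha)$. Let $u$ be a finite change below $\alpha$ which leaves the noise alone. Consider Borel functions $J=(J_k)_k$ with $J_k(y)\sub\Lambda_k$, defined on supports $(a\cap\alpha,b)$. By (C1) and Lemma~\ref{lem:ultra}(a), for densely many $(q,\rho)\in\RR_\beta$ the limit
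\[
m_u(J)=\lim_{y\to\F^q_{u\rho}}\ \lim_{k\in F_\beta(y)}\lambda_k(J_k(y))
\]
exists, with the inner limit existing on a full set. Extensions do not change its value. So in the $\RR_\beta$-extension, $m_u$ is a finitely additive probability measure on the Boolean algebra of all such $J$.

Fix a name for an orthonormal basis of the real Hilbert space $L^2(m_u)$ which is indexed by ordinals and contains the constant function $1$. The nonzero coefficients of the indicator of $J$ form a countable partial function $\widehat J_u$ from ordinals to reals. It lies in $V$, by $\sigma$-closure. If $\widehat J_u$ and $\widehat{J'}_u$ are compatible functions, then all terms in the inner product are nonnegative. The term for $1$ then gives
\begin{equation}\label{eq:hilbert}
m_u(J\cap J')\ge m_u(J)\,m_u(J').
\end{equation}

\smallskip\noindent\emph{Step 2: choosing two pairs.}
By grafting and bookkeeping, choose below the $\xi$-th pair a decreasing sequence $(p_{\xi,n})_{n\in\omega}$ in $\RR_{\hgt(a)}$ with the following property. For all $n,\alpha,i,u$, if $K$ is the label function of $p_{\xi,n}$ at $\alpha$ and $J=(K_{i,k})_{k>i}$, then some $p_{\xi,n'}\rest\alpha$ decides $\widehat J_u$. Let $p_\xi\in\RR_{\hgt(a)}$ be a lower bound.

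There are only $\aleph_1$ narrow functions on $a$. So we find $\xi\ne\zeta$ such that
\begin{itemize}
\item $p_\xi$ and $p_\zeta$ have the same ladders and the same functions $F_\beta$;
\item their stems and patterns agree on the common part of their supports;
\item for all $n,\alpha,i,u$, the two decided coefficient functions are compatible.
\end{itemize}

\smallskip\noindent\emph{Step 3: amalgamation.}
By recursion on the heights $\beta$, we build a decreasing sequence of pairs in $\RR_\beta$ below all $p_{\xi,n}\rest\beta$ and $p_{\zeta,n}\rest\beta$. At the top height we always use the common ladder and $F_\beta$. For $\beta=1$ take the union of the stems and the unions of the sets $P_m$. At limits use Lemma~\ref{lem:order}.

Suppose $(q,\rho)$ has been built on $a\cap\alpha$, and fix $n$. Let $K$ and $K'$ be the label functions of $p_{\xi,n}$ and $p_{\zeta,n}$ at $\alpha$, with constants $\varepsilon_i$ and $\varepsilon_i'$. By~\eqref{eq:hilbert} and $\sigma$-closure, we may extend $(q,\rho)$ so that, with $F$ its top function, the set
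\[
C_i=\{y:\forall^\infty k\in F(y)\ \ \lambda_k(K_{i,k}(y)\cap K'_{i,k}(y))\ge\varepsilon_i\varepsilon'_i/2\}
\]
lies in $\F^q_{u\rho}$ for all $i$ and all $u$ as in Step 1. We do this for all $n$ at once.

Use $\rho$ as the reference stem. The set $C_i$ does not depend on the noise below $i$. By~\eqref{eq:translate}, it lies in $\F^q_\tau$ for \emph{every} $\tau\in\Sigma_i$. Lemma~\ref{lem:renewal}(b) now shows that, on a full set, $y\in C_i$ for almost all $i\in F(y)$.

Let $K''_{i,k}(y)=K_{i,k}(y)\cap K'_{i,k}(y)$ if this set has measure at least $\varepsilon_i\varepsilon'_i/2$, and $K''_{i,k}(y)=\Lambda_k$ otherwise. Adding $K''$ to $(q,\rho)$ at $\alpha$ gives a common extension of $p_{\xi,n}\rest(\alpha+1)$ and $p_{\zeta,n}\rest(\alpha+1)$. Since $K''\supseteq K\cap K'$, these extensions decrease with $n$. A lower bound completes the step.
\end{proof}

\subsection{The size of the continuum}

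Let $s_\gamma\sub\omega$ be the $\gamma$-th section of the noise of $x_G$.

\begin{lem}\label{lem:noise}
If $g\in V$ is Borel on $\Omega(a,b)$ and $\gamma\notin b$, then $s_\gamma\ne g(x_G)$.
\end{lem}

\begin{proof}
By~\eqref{eq:generic}, it suffices to show that every $[\sigma,A]$ whose support contains $\gamma$ has two distinct points differing only in the $\gamma$-th section of the noise. By the definition of $\LL$, the set $A_{0,\sigma_0}$ contains possible first pairs $(e,k)$ and $(e',k)$ with $\emptyset\ne e\triangle e'\sub\{\gamma\}\times\omega$. Continue both with the same later pairs. At each $\alpha>0$ the two filters $\V_\alpha$ coincide, so we can choose the same letters for both points.
\end{proof}

\begin{cor}\label{cor:size}
$\PP$ preserves cardinals and forces $\cc=\mu$ and $\mathfrak b=\mathfrak d=\aleph_2$.
\end{cor}

\begin{proof}
The $s_\gamma$ are distinct, and Lemma~\ref{lem:proper} gives $\cc\le\mu^{\aleph_0}=\mu$. For Borel $h$ we may demand that the time of $x_\alpha(n)$ exceeds $h(x\rest\alpha)(n)$. Hence the times of the generic sequences form a scale of length $\omega_2$.
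\end{proof}

\section{Borel Conjecture and dual Borel Conjecture}\label{sec:BC}

We now prove the two parts of Theorem~\ref{thm:precise}.

\subsection{The ground model reals}

A \emph{slalom} is a sequence $S$ with $S(n)\sub2^n$. A family of slaloms is \emph{thin} if there is one function $v(n)=2^{o(n)}$ with $|S(n)|\le v(n)$ for all its members $S$. A Borel function into slaloms is thin if its range is. For a fixed $w\in2^\omega$, let
\[
\hit(S)=\{n:w\rest n\in S(n)\}.
\]

\begin{lem}\label{lem:avoid}
For every frame $r$ and every thin function $g$ on its support, there are $w\in2^\omega$ and $q\le r$ such that $\hit(g(x))$ is finite on a $q$-full set.
\end{lem}

\begin{proof}
Fix a complete chain below $r$, a reference stem, and sets $a_k,b_k$. Let $M$ be a countable elementary submodel containing these objects, $\U$ and $g$. By the Borel--Cantelli lemma, choose $w$ such that $\hit(S)$ is finite for every thin slalom $S\in M$. Let $r_0\ge r_1\ge\dots$ be cofinal among the members of the chain that lie in $M$.

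For a thin function $g$, let $g_\sigma$ be its limit along the ultrafilter $\F_\sigma$ of the chain. By recursion on the heights $\beta$, we construct decreasing frames $q_\beta$ on $(a\cap\beta,b)$, below all $r_j\rest\beta$, such that
\begin{quote}
$(\dagger)$ for every thin $g\in M$ on $(a\cap\beta,b)$ and every $\sigma$, the set of $x$ with $\hit(g(x))\sub\hit(g_\sigma)$ lies in $\F^{q_\beta}_\sigma$.
\end{quote}
Since $\hit(g_\sigma)$ is finite, $(\dagger)$ implies that $\hit(g(x))$ is finite on a full set. So this suffices. At the top height of $q_\beta$ we always diagonalize the functions $F_\beta$ of the $r_j$. Note that $\F^{q_\beta}_\sigma\supseteq\F_\sigma\cap M$.

\smallskip\noindent\emph{Reduction to one step.}
It is enough to arrange, for all thin $g\in M$ and all $\tau$, that
\begin{equation}\label{eq:nohits}
\{x:\hit(g_{\tau^+(x)})\sub\hit(g_\tau)\}\in\F^{q_\beta}_\tau .
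\end{equation}
Indeed, intersect this set with $\{x:g(x)\rest n(\tau)=g_\tau\rest n(\tau)\}$ and apply~\eqref{eq:iterate}. Then the sets $\hit(g_{\sigma^m(x)})$ decrease, and $g_{\sigma^m(x)}$ converges to $g(x)$.

By Lemma~\ref{lem:renewal}, the $\F_\tau$-limit of $x\mapsto g_{\tau^+(x)}$ is $g_\tau$. So we only need $(\dagger)$ for the three kinds of functions in~\eqref{eq:onestep}. If $\beta$ is a limit, a lower bound of the earlier frames works.

\smallskip\noindent\emph{The case $\beta=1$.}
Let $(S_j)_j\in M$ be a thin sequence with $\U$-limit $S$. By selectivity there is $U\in\U\cap M$ on which $S_j(n)$ takes at most $n+2$ values, for each $n$. The pointwise union of the $S_j$, $j\in U$, is thin and lies in $M$, so it has finitely many hits. Hence $\hit(S_j)\sub\hit(S)$ for $\U$-almost all $j$. Applying this to each quantifier in the definition of $\LL$ gives~\eqref{eq:nohits}.

\smallskip\noindent\emph{The case $\beta=\alpha+1>1$.}
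Let $q$ be the frame built on $a\cap\alpha$, with top function $F$. For a label function $K$, let $\V^K(y)$ be the filter defined from $F$ and $K$ by~\eqref{eq:V}.

Let $R(y,c)$ be a thin function in $M$ of a point $y$ below $\alpha$ and a letter $c$. By (C3), there are $j$ and a thin $R_\infty\in M$ such that, on a full set, $R(y,\cdot)$ converges to $R_\infty(y)$ along the filter $\V_\alpha(y)$ of $r_j$. Let $B_0,B_1,\dots$ list the label functions of the $r_j$ at $\alpha$ together with all the functions
\[
B_R(y)=\{c:\hit(R(y,c))\sub\hit(R_\infty(y))\}.
\]
We need a label function $K$ with $B_l(y)\in\V^K(y)$ for all $l$, on a full set. Adding $K$ at $\alpha$ and applying $(\dagger)$ to $R_\infty$ then gives~\eqref{eq:nohits}.

We first treat $B_0,\dots,B_l$. Let $R$ be the pointwise union of the finitely many thin functions involved. Take $j$ so large that all of them converge as above for $r_j$, and that $r_j$ extends the frames whose label functions are involved. Let $n_i=2|\Pi_i|$. Partition the set $K^\alpha_{i,k}(y)$ of $r_j$ according to the values of
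\[
R(y^\pi,(i,k,\varphi))\rest n_i\qquad(\pi\in\Pi_i),
\]
and let $K^*_{i,k}(y)$ be the first cell of largest measure. Then $K^*\in M$ is a label function. Let $T_{i,k}(y)(n)$ be the set of $t\in2^n$ which lie in $R(y,(i,k,\varphi))(n)$ for at least a proportion $(n+1)^{-2}$ of the $\varphi\in K^*_{i,k}(y)$. These slaloms form a thin family.

Obtain $\tilde K^l_{i,k}(y)$ by removing from $K^*_{i,k}(y)$ every $\varphi$ such that, for some $\pi\in\Pi_i$ and some $n$,
\[
w\rest n\in R(y^\pi,(i,k,\varphi))(n)\setminus T_{i,k}(y^\pi)(n).
\]
Nothing is removed on account of $n<n_i$. So the proportion removed is at most $|\Pi_i|\sum_{n\ge n_i}(n+1)^{-2}\le1/2$, and $\tilde K^l$ is a label function. By~\eqref{eq:versions}, on a full set and for almost all $i$, every $\varphi\in\tilde K^l_{i,k}(y)$ satisfies
\begin{equation}\label{eq:heavy}
\hit(R(y,(i,k,\varphi)))\sub\hit(T_{i,k}(y)).
\end{equation}

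Next we capture the $T_{i,k}$ in one slalom. Let $(S_k(y))_k$ be any thin Borel sequence. By (C1), for some member of the chain it converges along $F^\alpha(y)$ on a full set. Apply (C2) to a modulus of convergence. After removing finitely many elements of $F^\alpha(y)$, the $m$-th remaining $k$ then gives a slalom $S_k(y)$ which agrees with the limit below $m$. So $S_k(y)(n)$ takes at most $n+2$ values on the remaining $k$, and their union is a thin function of $y$.

Apply this inside $M$, first to $k$ for each $i$, and then to $i$. We obtain a thin $T\in M$ such that, on a $q$-full set,
\[
\forall^\infty i\in F(y)\ \forall^\infty k\in F(y)\ \forall n\quad T_{i,k}(y)(n)\sub T(y)(n).
\]
By $(\dagger)$ for $q$, the set $\hit(T(y))$ is finite on a full set. Each of the thin functions under consideration agrees with its limit on this finite set for $\V^{\tilde K^l}(y)$-almost all letters. Together with~\eqref{eq:heavy}, this gives $B_0(y),\dots,B_l(y)\in\V^{\tilde K^l}(y)$ on a full set.

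It remains to diagonalize. Let $h(y)(l)$ be the least threshold for $i$ in~\eqref{eq:V} which witnesses that $B_0(y)\cap\dots\cap B_l(y)\in\V^{\tilde K^l}(y)$, or $0$ if there is none. By Proposition~\ref{prop:chain} and Lemma~\ref{lem:ultra}(b), extend $q$ on the same support so that a narrow $h^*$ eventually dominates $h$ on a full set. Put $K_{i,k}(y)=\tilde K^l_{i,k}(y)$, where $l\le i$ is largest with $h^*(y)(l)\le i$, and $l=0$ if there is none. Since $h^*$ is narrow, $K$ is a label function. On a full set, $\V^K(y)$ contains every $B_l(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}(a)]
If $2^\omega\cap V$ were strong measure zero, there would be $t_n\in2^n$ such that every real of $V$ extends infinitely many $t_n$. By Lemma~\ref{lem:proper}, some condition forces this with $(\{t_n\})_n=g(x_G)$ for a thin $g$ on its support. Lemma~\ref{lem:avoid} gives an extension forcing the contrary.
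\end{proof}

\subsection{A finite lemma}

Because of Definition~\ref{def:label}(b), a requirement on a point $y$ has to be met for all the $y^\pi$ together. The next lemma allows this by spending a separate linear map on each requirement.

\begin{lem}\label{lem:finite}
For all $i,m\in\omega$ and $\varepsilon>0$ there are $L\in\omega$ and $\delta>0$ with the following property. Let $k\ge L$, let $K\sub\Lambda_k$ have measure at least $\varepsilon$, let $v\in2^i$, and let $z_j:\Lambda_k\to2^k$ for $j<m$. Then there is $D\sub2^k$ with $|D|\le L$ such that for all $t_0,\dots,t_{m-1}\in2^k\setminus D$, the set of $\varphi\in K$ satisfying
\begin{equation}\label{eq:finite}
f(t_j)\rest i=v,\quad M_{i+j}\text{ is onto},\quad M_{i+j}(t_j+z_j(\varphi))=0\qquad(j<m)
\end{equation}
has measure at least $\delta$.
\end{lem}

\begin{proof}
For large $k$, all $M_{i+j}$ are onto outside a set of measure $\varepsilon/2$. So there is $H\sub K$ of measure at least $\eta=\varepsilon2^{-1-m(i+m)}$ on which they are onto and each $M_{i+j}(z_j(\varphi))$ has a constant value $v_j$.

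For a tuple $\vec t$ of nonzero vectors, let $E(\vec t)$ be the event that $f(t_j)\rest i=v$ and $M_{i+j}(t_j)=v_j$ for all $j<m$. Its measure is at least $p=2^{-m(2i+m)}$. Tuples with disjoint ranges give independent events, since two distinct nonzero vectors over $\mathbb F_2$ are linearly independent.

Put $\delta=\eta p/2$, and call $\vec t$ bad if $\lambda_k(H\cap E(\vec t))<\delta$. For bad $\vec t$, the inner product of $1_H$ with $1_{E(\vec t)}-\lambda_k(E(\vec t))$ has absolute value greater than $\delta$. By Bessel's inequality, a family of bad tuples with disjoint ranges has at most $\delta^{-2}$ members. Let $D$ consist of $0$ and the entries of a maximal such family.
\end{proof}

\subsection{Uncountable sets}

For $\alpha>0$, write the $n$-th generic letter at $\alpha$ as $(i_n,k_n,(f^n,M^n_0,\dots))$. Define
\begin{align*}
\Psi_\alpha(t)(n)&=f^n(t\rest k_n)(n),\\
N_\alpha&=\{t:\exists^\infty n\ \exists l\in[n,k_n)\ (M^n_l\text{ is onto and }M^n_l(t\rest k_n)=0)\}.
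\end{align*}
The map $\Psi_\alpha$ is continuous. The set $N_\alpha$ is null, since its $n$-th event has measure at most $2^{1-n}$.

\begin{proof}[Proof of Theorem~\ref{thm:precise}(b)]
Let $\dot t_\xi$, $\xi<\omega_1$, be names for distinct elements of $X$. For each $\xi$, fix a maximal antichain of conditions which represent $\dot t_\xi$ as in Lemma~\ref{lem:proper}. By Lemma~\ref{lem:cc}, there is $\alpha<\omega_2$ such that $a\sub\alpha$ for all their supports $(a,b)$. We show that $\Psi_\alpha$ and $N_\alpha$ work.

Fix $w\in V$, a name $\dot z$, and a condition $(r,\sigma,C)$. We may assume that $\alpha\in a$, that $C=[\sigma,A]$, and that the condition forces $\dot z=g(x_G)$ with $g$ Borel on $\Omega(a,b)$.

\smallskip\noindent\emph{Step 1: reading $z$ from one letter.}
After extending $r$ on the same support, there are Borel functions $Z_\tau$, $\tau\in\Sigma$, such that for $\tau$-almost all $x$,
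\begin{equation}\label{eq:Z}
g(x)\rest k=Z_\tau(x\rest\alpha,c),
\end{equation}
where $c$ is the first new letter at $\alpha$ and $k$ is its time.

To see this, work in a complete chain. For each possible $c$ and each stem $\rho=^*\tau\rest\alpha$, let $\tau_{\rho,c}$ be the stem which is $\rho$ below $\alpha$, is $\tau_\alpha{}^\frown c$ at $\alpha$, and is $\tau$ above $\alpha$. By Lemma~\ref{lem:ultra}(a), choose a system $A^{\rho,c}$ such that $g(x)\rest k$ is constant on $[\tau_{\rho,c},A^{\rho,c}]$. For each $c$, the union over $\rho$ of the sets $[\rho,A^{\rho,c}\rest\alpha]$ is full. Given $y$ and $c$, take the first $\rho$ with $y\in[\rho,A^{\rho,c}\rest\alpha]$, and let $Z_\tau(y,c)$ be the corresponding constant, or $0\in2^k$ if there is none. Demand that the letters after $c$ at $\alpha$, and all new letters above $\alpha$, obey this $A^{\rho,c}$. This gives~\eqref{eq:Z}. One member of the chain serves for all $\tau$.

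\smallskip\noindent\emph{Step 2: countably many exceptional reals.}
Let $K=K^\alpha$, with constants $\varepsilon_i$. Let $\mathcal Z$ be the countable set of functions $(y,c)\mapsto Z_\tau(y+e,c)$. For each $i$ and each finite sequence $Z^0,\dots,Z^{m-1}$ from $\mathcal Z$, apply Lemma~\ref{lem:finite} to
\[
K_{i,k}(y),\qquad v=w\rest i,\qquad z_j(\varphi)=Z^j(y,(i,k,\varphi)).
\]
For large $k$, let $D_k(y)$ be the first set it provides. Its size is bounded independently of $k$ and $y$.

By (C1), extend $r\rest\alpha$ and graft, keeping $K$, so that on a full set none of the sets $\{k:\text{some element of $D_k(y)$ extends }t\}$, $t\in2^{<\omega}$, splits $F^\alpha(y)$. For such $y$, only finitely many reals $t$ satisfy $t\rest k\in D_k(y)$ for infinitely many $k\in F^\alpha(y)$. Collect these reals, over all $i$ and all finite sequences from $\mathcal Z$, into a countable set $D(y)$. Put $D(y)=\emptyset$ outside the full set, and $D^*(y)=\bigcup_eD(y+e)$. These countable sets have Borel enumerations.

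\smallskip\noindent\emph{Step 3: choosing an element of $X$.}
The set $D^*(x_G\rest\alpha)$ is countable. So some $(q,\rho,E)\le(r,\sigma,C)$ forces that a particular $\dot t_\xi$ is outside it. We may assume that $(q,\rho,E)$ extends a member $p^*$ of the $\xi$-th antichain, which forces $\dot t_\xi=h(x_G\rest\alpha)$. By~\eqref{eq:generic}, we may also assume that $E=[\rho,A']$ and that $h(x\rest\alpha)\notin D^*(x\rest\alpha)$ on $E$.

We keep only the part of this extension below $\alpha$. Graft $r$ onto $q\rest\alpha$, obtaining $r'$. Let $\sigma'$ consist of $\rho\rest\alpha$ and the sequences of $\sigma$ from $\alpha$ on. Let $E^-=[\rho\rest\alpha,A'\rest\alpha]$. Every point of $E^-$ extends to a point of $E$. Hence $E^-$ is contained in $[\sigma\rest\alpha,A\rest\alpha]$ and in the Borel set of $p^*$. It follows that $(r',\sigma',E^-\cap C)$ is a condition below both $(r,\sigma,C)$ and $p^*$. Its label function at $\alpha$ is still $K$. By changing $h$ outside $E^-$, we may assume that $h(y)\notin D^*(y)$ for all $y$.

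\smallskip\noindent\emph{Step 4: shrinking the label function.}
Define $\Pi_i$ and $y^\pi$ with respect to $r'\rest\alpha$. Enumerate the class $\Sigma$ of $r$. For each $i$, list as $(\tau_j,\pi_j)_{j<m}$ all pairs consisting of one of the first $i+1$ members of $\Sigma$ and a member of $\Pi_i$. Let $K'_{i,k}(y)$ be the set of $\varphi\in K_{i,k}(y)$ which satisfy~\eqref{eq:finite} for
\[
v=w\rest i,\qquad t_j=h(y^{\pi_j})\rest k,\qquad z_j(\varphi)=Z_{\tau_j}(y^{\pi_j},(i,k,\varphi)),
\]
provided that $k\ge L$ and this set has measure at least $\delta$. Here $L$ and $\delta$ are given by Lemma~\ref{lem:finite} for $i,m,\varepsilon_i$. Otherwise put $K'_{i,k}(y)=K_{i,k}(y)$. Then $K'$ is a label function contained in $K$. Let $r''\le r'$ be obtained by replacing $K$ with $K'$.

By~\eqref{eq:versions}, on a full set every $y^{\pi_j}$ has the form $y+e$. So the functions $z_j$ come from $\mathcal Z$, and $h(y^{\pi_j})\notin D(y)$. Hence, for each $i$, the proviso holds for almost all $k$ in the set $F^\alpha(y)$ of $r''$. Also, for almost all $i$, the point $y$ is one of the $y^\pi$. Consequently, for each $\tau\in\Sigma$ and each $n$, the following is a demand of $r''$ on a letter $c=(i,k,\varphi)$ at $\alpha$:
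\begin{gather*}
i>n,\qquad f(h(y)\rest k)\rest i=w\rest i,\\
\exists l\in[i,k)\ \bigl(M_l\text{ is onto and }M_l(h(y)\rest k+Z_\tau(y,c))=0\bigr).
\end{gather*}

Imposing the first line on the $n$-th letter, for every $n$, shows that $(r'',\sigma',E^-\cap C)$ forces $\Psi_\alpha(\dot t_\xi)=^*w$.

Finally, let $\tau'$ be a stem of $r''$, let $\tau\in\Sigma$ be its restriction, and let $n=|\tau'_\alpha|$. By the demand and~\eqref{eq:Z}, for $\tau'$-almost all $x$ the real $h(x\rest\alpha)+g(x)$ satisfies the $n$-th event in the definition of $N_\alpha$, computed from $x_\alpha$. The lengths $|(x|k)_\alpha|$ tend to infinity. So by Lemma~\ref{lem:renewal}(b), on a full set this happens for infinitely many $n$. The same condition therefore forces $\dot t_\xi+\dot z\in N_\alpha$.
\end{proof}

\section{Marczewski Borel Conjecture in the extension}\label{sec:MBC}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
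By Section~\ref{sec:forcing} and Theorem~\ref{thm:precise}, only MBC remains. Work in $V[G]$, and let $|X|=\aleph_1$. For each real $z$, Lemma~\ref{lem:proper} gives a support $(a_z,b_z)\in V$ and a Borel function $g\in V$ on it with $z=g(x_G)$. We code perfect sets by reals.

Let $P$ be perfect. Take a perfect $Q\sub P$ with $|Q\cap(Q+t)|\le2$ for all $t\ne0$. The union of these intersections over the nonzero $t\in X+X$ has size less than $\cc$, so it is in $s_0$. Choose a perfect $P'\sub Q$ disjoint from it. Then every translate of $X$ meets $P'$ in at most one point.

Since $\cc=\mu\ge\aleph_2$, we can choose distinct ordinals
\[
\gamma_P\in\mu\setminus\Bigl(b_{P'}\cup\bigcup_{t\in X}b_t\Bigr).
\]
Identify $P'$ with $2^\omega\times2^\omega$ by its canonical homeomorphism, and let $P''\sub P'$ correspond to $\{s_{\gamma_P}\}\times2^\omega$. Then $Y=2^\omega\setminus\bigcup_PP''$ is in $s_0$.

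Fix $z\in2^\omega$. If $z+t\in P''$ with $t\in X$, then $s_{\gamma_P}$ is computable from $z$, $t$ and the tree of $P'$. By Lemma~\ref{lem:noise}, $\gamma_P\in b_z$. So $z+X$ meets only countably many of the sets $P''$, each in at most one point. Hence $z+t\in Y$ for some $t\in X$. This shows that $X+Y=2^\omega$.
\end{proof}

\end{document}
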